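# On the Gluing and Resmoothing Theorem for Vertices without Stubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized gluing and resmoothing theorem of LeClair, Peskin and Preitschopf, extended to one loop by Asakawa, Kugo and Takahashi, evaluates an infinite sum over intermediate string states. The known convergence theorems for this sum need a strip of positive length between the vertices, and so do not cover the contraction of two Witten vertices. We prove that at zero central charge the sum, taken level by level, converges with a power-law error even when there is no strip and the coordinate disks have corners and touch. This holds for every tree of such vertices and, under a condition on which disks may touch, for any number of loops. It follows that level truncation converges for all off-shell tree diagrams of Witten's theory in Siegel gauge. For two cubic vertices we show that the leading error at level $N$ is $1/N$ times an explicit midpoint insertion.

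## 1. Introduction

Most calculations in string field theory involve contracting vertices with one another. LeClair, Peskin and Preitschopf (LPP) [1] defined vertices through conformal field theory (CFT) correlation functions. Their generalized gluing and resmoothing theorem (GGRT) says that, at central charge $c=0$, a contraction of two vertices is the vertex of the glued surface, with weight one. Asakawa, Kugo and Takahashi (AKT) [2] simplified the argument, determined the sign, and treated the double contraction that produces a torus. The corresponding identity at higher genus is part of the operator formalism [3–5].

These arguments insert a complete set of states, and so presuppose that an infinite sum converges. Convergence theorems were proved by Huang at genus zero [6], and by Gui and Gui–Zhang at all genera for $C_2$-cofinite vertex algebras [7]. If the local coordinates are one-to-one on unit disks, these theorems concern the sum weighted by $q^{L_0}$ with $|q|<1$. The GGRT is the case $q=1$. It lies inside the known domain when the vertices have stubs, that is, when the coordinates extend to larger disjoint disks. For Witten's vertex [8] they do not, and $q=1$ is in general a singular point on the circle of convergence. Touching boundaries have been treated in unitary theories for smooth curves [9], and sewing along non-smooth curves is known as a geometric operation [10]. Neither result gives the convergence of the sum for Witten's vertex.

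The question matters in practice. When the descent relation between Witten vertices is truncated by oscillator number, its weight comes out different from one [11]. For Feynman diagrams, errors of order $1/N$ at level $N$ have been found numerically [12, 13] and are used for extrapolation. To our knowledge neither the convergence nor this rate has been proved.

Here we establish the GGRT at $q=1$ as a convergent sum over levels, at any loop order, for disks that may touch and have corners (Theorem 1). We then prove the convergence of level truncation for diagrams with propagators, including all tree diagrams of Witten's theory (Theorem 2). For two cubic vertices we compute the leading error (Theorem 3). The main step is to show that the glued surface is a Hölder continuous function of the parameters $q$ up to the boundary $|q|=1$. Classical Fourier analysis then controls the partial sums.

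Section 2 gives the definitions and states the theorem. Section 3 proves it by means of three propositions. Propagators are added in §4, and the error is evaluated in §5.

We consider the bosonic open string in 26 flat dimensions, described through the doubling trick by one chiral CFT with $c=0$. External states have finite level. All momenta, including loop momenta, are held fixed. The letter $C$ denotes constants whose value may change from line to line.

## 2. GGRT without stubs

An LPP vertex is specified by a sphere and by one-to-one analytic maps $h_a$ of the open unit disk into it, with disjoint images:
$$
\langle v|\,|A_1\rangle\cdots|A_m\rangle=\big\langle h_1[\mathcal O_{A_1}]\cdots h_m[\mathcal O_{A_m}]\big\rangle . \tag{2.1}
$$
We use the same letter for a string and for its image disk. The closures of the disks may touch. For Witten's $m$-string vertex,
$$
y=h_a(w)=e^{2\pi i a/m}\Big(\frac{1+iw}{1-iw}\Big)^{2/m}, \tag{2.2}
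$$
the disks are sectors meeting at $y=0$ and $y=\infty$, the string midpoint and its mirror image.

Take finitely many vertices, and let $M$ be the disjoint union of their spheres. Contract $k$ pairs of strings $(E_j,F_j)$ to form a connected diagram with $g$ loops and $n$ external strings. On the $j$-th line $L_0=\Delta_j+\ell_j$, where $\Delta_j=\alpha'p_j^2-1$ and $\ell_j=0,1,2,\dots$ is the level. The part of a contraction at level $\ell$ is the finite sum
$$
|S_\ell(E,F)\rangle=\sum_{\alpha\ \text{of level}\ \ell}(-1)^{|\alpha|}\,|\alpha\rangle_E|\tilde\alpha\rangle_F ,
\qquad \langle\tilde\beta|\alpha\rangle=\delta^\alpha_\beta . \tag{2.3}
$$
The factor $(-1)^{|\alpha|}$ is the statistics factor found by AKT, which makes the one-loop trace a supertrace. Since we include it in the contraction, only overall signs will remain. For $\ell=(\ell_1,\dots,\ell_k)$ put
$$
a(\ell)=\Big(\prod\langle v|\Big)\prod_{j=1}^k|S_{\ell_j}(E_j,F_j)\rangle\prod_{i=1}^n|A_i\rangle . \tag{2.4}
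$$
Define $a^b(\ell)$ in the same way, with $b_0$ acting on every $E_j$. The fused vertex is the series $\sum_\ell a(\ell)$.

We next describe the glued surface. Let $q_j=e^{-t_j}$ and $t_j=s_j+i\theta_j$, with $s_j\ge0$. Remove the parts $|w|<e^{-s_j/2}$ of $E_j$ and $F_j$, and identify the new boundaries by
$$
w_{E_j}w_{F_j}=-q_j . \tag{2.5}
$$
Call the result $\Sigma_t$, and let $R_j\subset\Sigma_t$ be what remains of $\overline{E_j}\cup\overline{F_j}$. For $s_j>0$ the interior of $R_j$ is a cylinder of length $s_j$. For $s_j=0$ we call $R_j$ a seam. If all $s_j>0$, then $\Sigma_t$ is a compact Riemann surface of genus $g$, with a local coordinate $\hat h_i$ at each external puncture.

The external operators involve only finitely many Taylor coefficients of the $\hat h_i$, say $J$. Let $\mathcal P$ be the universal cover of the space of genus $g$ surfaces with $n$ punctures and $J$-jets of local coordinates. By inserting identity operators we may assume $n\ge3$. We regard $\mathcal P$ as a domain in some $\mathbb C^d$, using Bers coordinates on Teichmüller space, $\log\hat h_i'(0)$, and the higher Taylor coefficients [14]. For $s_j>0$ the map $t\mapsto\Sigma_t\in\mathcal P$ is holomorphic.

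The only result we take from CFT is the sewing of small holes. We quote it from [1, 2, 6] for $g\le1$ and from [3–5] for general $g$.

**Sewing theorem.** *At $c=0$ and fixed loop momenta, the correlation function $\Omega_0=\langle\prod_i\hat h_i[\mathcal O_{A_i}]\rangle_\Sigma$ is a holomorphic function on $\mathcal P$. The correlation function with $k$ antighost insertions defines a holomorphic $k$-form $\Omega_k$ on $\mathcal P$. If all $s_j$ are sufficiently large, then*
$$
\begin{aligned}
f(q)&\equiv\sum_\ell a(\ell)\,q^\ell=\epsilon\,e^{t\cdot\Delta}\,\Omega_0(\Sigma_t),\\
f^b(q)&\equiv\sum_\ell a^b(\ell)\,q^\ell=\epsilon'e^{t\cdot\Delta}\,\Omega_k(\partial_1\Sigma_t,\dots,\partial_k\Sigma_t),
\end{aligned} \tag{2.6}
$$
*with absolute convergence. Here $\partial_j=\partial/\partial t_j$, and the signs $\epsilon,\epsilon'$ are fixed by the ordering in (2.4) and the statistics of the external states.*

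For $g=0$, $\Omega_0$ is the LPP vertex, and for $g=1$ it is the supertrace of AKT. The vector $\partial_j\Sigma_t$ in $\Omega_k$ inserts $\oint\frac{dw}{2\pi i}\,w\,b(w)$ around $R_j$. The operator $-\partial_j$ acting on $\Omega_0$ inserts the same integral of $T$.

Equation (2.6) extends at once to all $s_j>0$. The right-hand sides are holomorphic there. They are $2\pi i$-periodic for large $s_j$, hence everywhere, and so have Laurent expansions in $0<|q_j|<1$. By uniqueness these are the given power series. Our problem is the boundary point $t=0$.

Call the diagram *admissible* if the pairs can be numbered, and the two members of each pair named, so that the following conditions hold.

- **(A1)** The spherical derivative of each $h_{E_j}$ is in $L^p$ on the unit disk for some $p>2$.
- **(A2)** Each $F_j$ is a quasidisk, that is, $h_{F_j}$ extends to a quasiconformal homeomorphism of the sphere.
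- **(A3)** $\overline{F_j}$ meets the closure of no other contracted disk, except possibly those of $E_1,\dots,E_{j-1}$.

Nothing is required of the external disks. A Jordan domain bounded by finitely many smooth arcs without cusps is a quasidisk, and every quasidisk satisfies (A1) [14]. Thus (2.2) satisfies (A1) for all $m$ and (A2) for $m\ge2$.

A *level truncation* is a finite set
$$
\Lambda=\{\ell:\ m^{(i)}\cdot\ell\le N_i,\ \ i=1,\dots,r\},\qquad N\equiv\min_iN_i , \tag{2.7}
$$
where the $m^{(i)}$ are fixed vectors of non-negative integers. This includes independent cutoffs on the lines, a cutoff on the total level, and the usual $(L,2L)$ and $(L,3L)$ schemes.

**Theorem 1.** *Let the diagram be admissible, with any number of loops. Then $\Sigma_0$ is a closed surface. It has a complex structure which agrees with that of $M$ off the seams and is the limit of $\Sigma_t$ in $\mathcal P$. There is an exponent $\gamma_0>0$, independent of the external states, such that for every level truncation*
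$$
\sum_{\ell\in\Lambda}a(\ell)=\epsilon\,\Big\langle\prod_{i=1}^n\hat h_i[\mathcal O_{A_i}]\Big\rangle_{\Sigma_0}+O(N^{-\gamma_0}). \tag{2.8}
$$

Suppose that all contracted disks are quasidisks. Then the following diagrams are admissible.

1. *Every tree.* Choose a root vertex, let $F_j$ be the end of the line farther from the root, and number the more distant lines first.
2. *Every diagram in which each loop contains a line of positive length.* A factor $e^{-sL_0}$ is absorbed by $h(w)\to h(e^{-s/2}w)$ at both ends of the line, after which these two disks touch nothing. The other lines form a forest.
3. *The double contraction of AKT*, if the two contracted disks have disjoint closures on one of the two vertices. Take these disks as $F_1$ and $F_2$.

The complex structure in Theorem 1 is the one used in practice. Indeed, suppose some resmoothing of $\Sigma_0$ has piecewise smooth seams, as the standard one does for (2.2). The identity map from it to our $\Sigma_0$ is continuous and is conformal off the seams. It is therefore conformal by Morera's theorem.

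## 3. A proof of the GGRT without stubs

We write $|S|$ for the area of a set $S$. A family of maps is called *tame* if $|\Phi(S)|\le C|S|^\beta$, with the same $C$ and $\beta>0$ for all its members. Compositions of tame families are tame. By (A1) and Morrey's inequality, $h_{E_j}$ extends continuously to the closed disk and $\partial E_j$ has zero area. By Hölder's inequality, $h_{E_j}$ is then tame on the closed disk. A fixed quasiconformal map of the sphere is also tame, as is its inverse.

Let $\Sigma_*=\Sigma_{(1,\dots,1)}$, and let $U'$ be a union of small disks around its punctures. We use three standard facts.

- **(Q1)** A $K$-quasiconformal self-map $\zeta$ of the unit disk with $\zeta(0)=0$ sends $|w|\le\frac12$ into $|\zeta|\le r_K<1$, and satisfies $|\zeta(S)|\le C_K|S|^{1/K}$ [14, 15].
- **(Q2)** A homeomorphism which is $K$-quasiconformal on an open set and is the identity elsewhere is $K$-quasiconformal [16].
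- **(Q3)** A Beltrami coefficient $\mu$ on $\Sigma_*$ vanishing on $U'$ defines a point $[\mu]\in\mathcal P$, which depends holomorphically on $\mu$. The variation of a coordinate of $\mathcal P$ under an infinitesimal Beltrami differential $\nu$ is $\int\varphi\nu$, where $\varphi$ is a quadratic differential holomorphic away from the punctures. A sequence $\mu_i$ of bounded dilatation has a subsequence whose isothermal coordinates converge locally uniformly to those of some $\mu$, and then $[\mu_i]\to[\mu]$ [14].

Let $B$ be the compact set $0\le s_j\le1$, $|\theta_j|\le2\pi$. We first construct a resmoothing map whose distortion stays bounded as the cylinders shrink.

**Proposition 1.** *There are constants $K$, $C$ and $\beta>0$, and homeomorphisms $\Phi_t:\Sigma_t\to\Sigma_*$ depending continuously on $t\in B$, such that:*

1. *$\Phi_t$ is the identity on a fixed neighborhood $U$ of the punctures;*
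2. *$\Phi_t$ is $K$-quasiconformal if all $s_j>0$;*
3. *$|\Phi_t(R_j)|\le Cs_j^\beta$.*

Proof) Extend $h_{F_j}$ as in (A2), and define the collar $G_j=h_{F_j}(1\le|w|\le e^\delta)$. By (A3) we can take $\delta>0$ and $U$ so small that the sets $F_j\cup G_j$ are mutually disjoint, and that $F_j\cup G_j$ avoids

- the disks $\overline{E_l}$ with $l\ge j$,
- the cores $h_{E_l}(|w|\le e^{-1/2})$ for all $l$,
- the set $U$, which we also take disjoint from every $\overline{E_l}$.

We change the parameters to $1$ one at a time, in the order $j=1,\dots,k$. Consider the $j$-th step and drop the index. By the choice of $\delta$, the whole collar $G$ is present in the current surface. Parametrize $R\cup G$ by the cylinder $-s\le\operatorname{Re}\xi\le\delta$, $\xi\sim\xi+2\pi i$:
$$
\chi_t(\xi)=\begin{cases}h_F(e^{\xi}),&-s/2\le\operatorname{Re}\xi\le\delta,\\[2pt] h_E(-e^{-t-\xi}),&-s\le\operatorname{Re}\xi\le-s/2 .\end{cases} \tag{3.1}
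$$
The two expressions match by (2.5). On the open cylinder, $\chi_t$ is one-to-one and its dilatation is at most that of $h_F$. The affine map
$$
\lambda_t(\xi)=\xi+(t-1)\,\frac{\delta-\operatorname{Re}\xi}{\delta+s} \tag{3.2}
$$
takes this cylinder onto the one for $t=1$. It stretches lengths by $(\delta+1)/(\delta+s)$ and shears by $\theta/(\delta+s)$. It is therefore bi-Lipschitz uniformly on $B$, including $s=0$.

At $\operatorname{Re}\xi=\delta$ we have $\lambda_t(\xi)=\xi$, and at $\operatorname{Re}\xi=-s$ we have $\lambda_t(\xi)=\xi+t-1$. Hence $\chi_1\circ\lambda_t=\chi_t$ at both ends. We can thus define a homeomorphism
$$
\Phi^{(j)}=\chi_1\circ\lambda_t\circ\chi_t^{-1} \tag{3.3}
$$
on the image of the open cylinder, and extend it by the identity. When $s=0$, each point of $\partial F$ is identified with a point of $\partial E$, and is sent to that point.

Put $\Phi_t=\Phi^{(k)}\circ\dots\circ\Phi^{(1)}$. Continuity in $t$ and property 1 can be read off from the formulas. Property 2 follows from (Q2).

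For property 3 we follow $R_j$ through the composition. The maps $\Phi^{(l)}$ with $l<j$ leave it fixed. The map $\Phi^{(j)}$ sends it to the image under $\chi_1\circ\lambda_t$ of a strip of area $2\pi s_j$, and $\chi_1\circ\lambda_t$ is tame. Before a step $l>j$, the set lies in $\bigcup_{i<l}(\overline{E_i}\cup F_i\cup G_i)$, which avoids the open disks $E_l$ and $F_l$. On it $\Phi^{(l)}$ is either the identity or, within $G_l$, the tame map $\chi_1\circ\lambda_{t_l}\circ\log\circ\,h_{F_l}^{-1}$. Composing these bounds gives property 3. q.e.d.

From now on $U'$ is chosen with closure inside $U$.

**Proposition 2.** *The map $t\mapsto\Sigma_t\in\mathcal P$ extends continuously to $B$. At a boundary point its value is a complex structure on the glued space $\Sigma_t$ which agrees with that of $M$ off the seams. For some $0<\gamma<1$,*
$$
|\partial_j\Sigma_t|\le C\,s_j^{\gamma-1}\quad(\text{all }s_l>0),\qquad |\Sigma_t-\Sigma_{t'}|\le C\,|t-t'|^\gamma . \tag{3.4}
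$$

Proof) When all $s_l>0$, transport the complex structure of $\Sigma_t$ to $\Sigma_*$ by $\Phi_t$. This gives a Beltrami coefficient $\mu_t$ of dilatation at most $K$, with $[\mu_t]=\Sigma_t$.

Let such points $t^{(i)}$ tend to any $t\in B$. By (Q3), along a subsequence the isothermal coordinates $\zeta_i$ converge to the coordinates $\zeta$ of some $\mu$. Off the seams, $\zeta\circ\Phi_t$ is a locally uniform limit of the holomorphic maps $\zeta_i\circ\Phi_{t^{(i)}}$, and so is holomorphic. This determines $\mu$ outside the image of the seams, which has zero area by Proposition 1. The limit is therefore independent of the sequence. This proves the first two statements.

Now let all $s_l>0$. Fix one coordinate of $\mathcal P$, and let $\varphi$ be its quadratic differential on $\Sigma_t$. If $\|\nu\|_\infty\le1$, $\nu=0$ on $U'$ and $|z|\le\frac12$, then the deformation of $\Sigma_t$ by $z\nu$ has dilatation at most $3K$ relative to $\Sigma_*$. By (Q3) it stays in a fixed compact subset of $\mathcal P$. Cauchy's estimate in $z$, applied with $\nu=\bar\varphi/|\varphi|$ off $U'$, gives
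$$
\int_{\Sigma_t\setminus U'}|\varphi|\le C . \tag{3.5}
$$

This mass cannot concentrate on $R_j$. Cover $\Sigma_*\setminus U$ by the inner halves of finitely many coordinate disks which avoid $U'$. In each of them choose the isothermal coordinate $\zeta$ of $\mu_t$ to be a self-map of the unit disk fixing $0$. The function $\varphi(\zeta)$ is holomorphic, so (3.5) and the mean value property bound it on $|\zeta|\le r_K$. Then (Q1) and Proposition 1 give
$$
\int_{R_j}|\varphi|\le C\,|\Phi_t(R_j)|^{1/K}\le C\,s_j^{\gamma},\qquad\gamma=\min(\beta/K,\tfrac12). \tag{3.6}
$$

The change $t_j\to t_j+z$ is produced by $\xi\mapsto\xi+z\operatorname{Re}\xi/s_j$ on the cylinder $R_j$, extended by the identity. Its infinitesimal Beltrami differential is $\nu=(2s_j)^{-1}d\bar\xi/d\xi$ on $R_j$. Hence
$$
\Big|\int\varphi\nu\Big|\le\frac1{2s_j}\int_{R_j}|\varphi|\le C\,s_j^{\gamma-1}, \tag{3.7}
$$
which is the first bound in (3.4).

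For the second, let $\eta=|t-t'|\le1$. Join $t$ to $t'$ by raising every $s_j$ to at least $\eta$, moving along a straight line, and lowering the $s_j$ again. The vertical parts contribute at most $C\int_0^\eta s^{\gamma-1}ds$, and the middle part at most $C\eta\cdot\eta^{\gamma-1}$. q.e.d.

The last ingredient is a several-variable form of the Dini–Lipschitz test [17].

**Proposition 3.** *Let $u(q)=\sum u_\ell q^\ell$ be holomorphic for $|q_j|<1$ and Hölder continuous with exponent $\gamma<1$ on $e^{-1}\le|q_j|\le1$. Then for every $\gamma_0<\gamma$ and every level truncation,*
$$
\sum_{\ell\in\Lambda}u_\ell=u(1,\dots,1)+O(N^{-\gamma_0}). \tag{3.8}
$$

Proof) The $u_\ell$ are the Fourier coefficients of $u$ on the torus $|q_j|=1$, where we use the supremum norm. Let $\sigma_e$ be the Fejér mean of order $2^e$ in each variable. It satisfies $\|u-\sigma_e\|\le C2^{-\gamma e}$ [17].

Let $P$ be a polynomial of degree at most $2^e$ in each variable. Its part with $m\cdot\ell\le N_i$ is a Taylor partial sum, evaluated at $z=1$, of $P(z^{m_1}q_1,\dots,z^{m_k}q_k)$. This is a polynomial in $z$ of degree at most $C2^e$. The Lebesgue constants grow logarithmically, so this part has norm at most $Ce\|P\|$ for every $N_i$. The projection $\Pi$ onto $\Lambda$ thus obeys $\|\Pi P\|\le Ce^r\|P\|$.

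Choose $e_0$, with $2^{e_0}$ comparable to $N$, so that $\Pi\sigma_{e_0}=\sigma_{e_0}$. Since $\Pi$ has finite rank, $\Pi u=\lim\Pi\sigma_e$, and
$$
\|\Pi u-u\|\le\|\sigma_{e_0}-u\|+\sum_{e>e_0}\|\Pi(\sigma_e-\sigma_{e-1})\|\le CN^{-\gamma}(\log N)^r .\tag{3.9}
$$
q.e.d.

Theorem 1 now follows. Its geometric statements are contained in Propositions 1 and 2. The image of $B$ in $\mathcal P$ is compact, and $\Omega_0$ is Lipschitz on it. By (2.6) and (3.4), $f$ is Hölder continuous on $e^{-1}\le|q_j|\le1$, with $f(1,\dots,1)=\epsilon\,\Omega_0(\Sigma_0)$. Proposition 3 applied to $f$ gives (2.8).

## 4. GGRT with propagators

We now put the Siegel gauge propagator $b_0/L_0$ on every line of an admissible diagram. Write $d_j(\ell)=1/(\ell+\Delta_j)$. We allow $d_j$ to be set to zero at finitely many levels, as in the computation of an effective action, and we require this at any level with $\ell+\Delta_j=0$. The diagram is the value at $q_j=1$ of
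$$
H(q)=\sum_\ell a^b(\ell)\prod_jd_j(\ell_j)\,q_j^{\ell_j}. \tag{4.1}
$$

The form $\Omega_k$ is bounded on the image of $B$. Therefore (2.6) and (3.4) give
$$
|f^b(q)|\le C\prod_j(1-|q_j|)^{\gamma-1}. \tag{4.2}
$$
This holds first for $|q_j|\ge e^{-1}$, and then in the whole polydisk by the maximum principle.

Next we write $d_j$ as a sequence of moments. The numbers $\rho_j(\ell)=d_j(\ell)-\int_{1/2}^1x^{\ell+\Delta_j-1}dx$ are $O(2^{-\ell})$. Hence $d_j(\ell)=\int x^\ell\,dm_j(x)$, where
$$
dm_j=x^{\Delta_j-1}dx\ \Big|_{[1/2,\,1]}+\sum_{\ell}\rho_j(\ell)\,x^{-\ell-1}\frac{dx}{2\pi i}\ \Big|_{|x|=3/4}. \tag{4.3}
$$
The first term is the Schwinger integral over $0\le t_j\le\log2$. The second treats the long propagator level by level, which is the usual prescription when tachyons are exchanged. For $|q_j|<1$ we obtain
$$
H(q)=\int f^b(x_1q_1,\dots,x_kq_k)\prod_jdm_j(x_j). \tag{4.4}
$$

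Since $\int(1-|x|)^{\gamma-1}|dm_j|$ is finite, (4.2) shows that $H$ is bounded. It also shows that (4.4) holds at $q_j=1$, by dominated convergence.

Under the integral, $q_j\,\partial/\partial q_j$ acts as $x_j\,\partial/\partial x_j$, and we integrate by parts. Every resulting term is bounded except the one from the endpoint $x_j=1$, which is $O((1-|q_j|)^{\gamma-1})$. So $H$ obeys the same derivative bound as $\Sigma_t$ in (3.4), and is Hölder continuous by the same path argument. Proposition 3 then gives the following result.

**Theorem 2.** *For an admissible diagram and every level truncation,*
$$
\sum_{\ell\in\Lambda}a^b(\ell)\prod_jd_j(\ell_j)=\int f^b(x)\prod_jdm_j(x_j)+O(N^{-\gamma_0}), \tag{4.5}
$$
*and the integral converges absolutely. If all $\operatorname{Re}\Delta_j>0$ and no level is omitted, the limit is the moduli integral*
$$
\epsilon'\int_{[0,\infty)^k}\Omega_k(\partial_1\Sigma_t,\dots,\partial_k\Sigma_t)\,d^kt . \tag{4.6}
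$$
*In particular, level truncation converges for every off-shell tree diagram of Witten's theory in Siegel gauge.*

To obtain (4.6), use the measures $x^{\Delta_j-1}dx$ on $[0,1]$ in (4.4). Under the stated conditions they have the same moments as $dm_j$.

## 5. The truncation error for two cubic vertices

Contract two cubic Witten vertices along one line. Then $\Sigma_0$ is the vertex (2.2) with $m=4$. Let the strings $a=0,1$ come from one cubic vertex and $a=2,3$ from the other. The seam is then the line $y\in e^{-i\pi/4}\mathbb R$.

We treat Theorems 1 and 2 together. Let $X$ be $T$ or $b$. Put $a^T(\ell)=(\ell+\Delta)a(\ell)$, $\epsilon_T=\epsilon$ and $\epsilon_b=\epsilon'$, and define
$$
\mathcal X_t(y)=\Big\langle X(y)\prod_a\hat h_a[\mathcal O_{A_a}]\Big\rangle_{\Sigma_t}. \tag{5.1}
$$
The coordinate $y$ is normalized by keeping three punctures at their positions for $t=0$. Since $c=0$, $\mathcal X_t\,dy^2$ is a quadratic differential in both cases, with poles only at the punctures.

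On a cubic vertex, the differentials $(dw/w)^2$ of the three strings combine into $9y\,dy^2/(y^3-1)^2$. They are invariant under (2.5), and so define a quadratic differential $\Theta_t(y)\,dy^2$ on $\Sigma_t$. This is the differential underlying the Giddings map [18]. It has double poles at the four punctures, and four zeros at the midpoints $w_E=\pm i,\ \pm iq$. At $t=0$,
$$
\Theta_0=\frac{16y^2}{(y^4-1)^2}. \tag{5.2}
$$
By (2.6) and the description of the insertions given after it,
$$
\sum_\ell a^X(\ell)\,q^\ell=\epsilon_X\,e^{t\Delta}I(t),\qquad I(t)=\frac1{2\pi i}\oint\frac{\mathcal X_t(y)\,dy}{\sqrt{\Theta_t(y)}} . \tag{5.3}
$$
The contour goes around the cylinder. The root is fixed by $\sqrt{\Theta_t}\,dy=dw/w=i\,d\sigma$, with $d\sigma>0$ along the contour. With this rule $I$ does not depend on the orientation.

The differential $\Theta_t$ is determined by its polar parts, hence by the jets $\hat h_a$. So the coefficients of the rational functions $\Theta_t$ and $\mathcal X_t$ depend holomorphically on $\Sigma_t\in\mathcal P$. Call a quantity *regular* if it is a holomorphic function of these coefficients. By Proposition 2, regular quantities are Hölder continuous in $t$ with exponent $\gamma$.

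Near a point of $|q|=1$ other than $q=\pm1$, the four midpoints remain distinct points of the limiting surface. The contour can then be deformed to a fixed one which avoids the zeros and the punctures. Hence $I$ is regular there.

As $t\to0$, two zeros approach $y=0$ and two approach $y=\infty$. Away from these points the contour can again be kept fixed. Near $y=0$, the Weierstrass preparation theorem gives
$$
\sqrt{\Theta_t}=u(x)\sqrt Q,\qquad Q=x^2-\rho,\qquad x=y-y_0, \tag{5.4}
$$
where $y_0$, $\rho$ and $u\neq0$ are regular, and $y_0=\rho=0$ at $t=0$. Across the cylinder from one zero to the other, $\log w$ changes by $\pm t$. Therefore
$$
\pm t=\int_{-\sqrt\rho}^{\sqrt\rho}u\sqrt Q\,dx=\pm i\rho\int_0^\pi u(\sqrt\rho\cos\vartheta)\sin^2\vartheta\,d\vartheta . \tag{5.5}
$$
The last integral is even in $\sqrt\rho$ and does not vanish. It follows that $\log\rho=\log t+\text{regular}$.

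The part of the contour near $y=0$ runs between fixed points $p_\pm=\pm r_0e^{-i\pi/4}$. On the seam $y=\tau e^{-i\pi/4}$ we have $y\,dy=-i\tau\,d\tau$. The rule for the root thus gives $\sqrt{\Theta_0}\simeq-4y$ for $\tau>0$, and $\sqrt{\Theta_0}\simeq+4y$ for $\tau<0$. We may take $u(0)=-4$ at $t=0$, with $\sqrt Q\simeq x$ at $p_+$ and $\sqrt Q\simeq-x$ at $p_-$.

For small $\rho$ there are a regular constant $Y_0$ and a regular analytic function $Y(x)$ such that
$$
\mathcal X_t/u=Y_0+QY'+xY. \tag{5.6}
$$
To see this, use the norm $\sum|u_j|r_1^j$ on power series, with a fixed small $r_1>r_0$. At $\rho=0$ the map $Y\mapsto QY'+xY$ sends $x^j$ to $(j+1)x^{j+1}$. It can be inverted on series without constant term, and $Y_0$ is the value of the left-hand side at $x=0$. Relative to this inverse, the extra term $-\rho Y'$ has norm at most $|\rho|/r_1^2$. A Neumann series therefore solves (5.6).

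Now the integral can be done:
$$
\int_{p_-}^{p_+}\frac{\mathcal X_t\,dy}{\sqrt{\Theta_t}}=\Big[Y_0\log(x+\sqrt Q)+Y\sqrt Q\Big]_{p_-}^{p_+}=Y_0\log\frac1\rho+\text{regular}. \tag{5.7}
$$
In the last step we used $x+\sqrt Q=\rho/(x-\sqrt Q)$ at $p_-$.

At $t=0$ we have $Y_0=-\mathcal X_0(0)/4$. The function $(Y_0(t)-Y_0(0))\log t$ is Hölder continuous with every exponent below $\gamma$. Near $y=\infty$ we use the coordinate $1/y$. The seam then has direction $e^{+i\pi/4}$, so $u(0)=+4$. Dividing by $2\pi i$ and adding the two contributions, we find that the coefficient of $\log(1/t)$ in $I$ is
$$
\kappa_X=\frac{i}{8\pi}\Big[\mathcal X_0(0)-\lim_{y\to\infty}y^4\,\mathcal X_0(y)\Big]. \tag{5.8}
$$

At $q=-1$ the zeros also collide in pairs, and the same calculation applies with some coefficient $\kappa'_X$. Altogether
$$
\epsilon_X\sum_\ell a^X(\ell)\,q^\ell=\kappa_X\log\frac1{1-q}+\kappa_X'\log\frac1{1+q}+\psi(q), \tag{5.9}
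$$
where $\psi$ is Hölder continuous on the closed disk with every exponent below $\gamma$.

We can now improve $\gamma$. Since $\varphi$ is holomorphic on the cylinder, the integral $\int\varphi\nu$ in (3.7) is a constant times the contour integral (5.3) with $\mathcal X_t$ replaced by $\varphi$. The coefficients of $\varphi$ are holomorphic on $\mathcal P$, so the preceding calculation applies to it. It gives $|\partial_t\Sigma_t|\le C\log(2/s)$. Hence (3.4), and with it (5.9), holds for every $\gamma<1$.

By Proposition 3, the coefficients of $\psi$ satisfy $\sum_{\ell>N}\psi_\ell=O(N^{-1+\eta})$ for every $\eta>0$. Summation by parts gives $\sum_{\ell>N}\psi_\ell/(\ell+\Delta)=O(N^{-2+\eta})$. The two logarithms contribute through
$$
\sum_{\ell>N}\frac1{\ell(\ell+\Delta)}=\frac1N+O(N^{-2}),\qquad\sum_{\ell>N}\frac{(-1)^\ell}{\ell(\ell+\Delta)}=O(N^{-2}). \tag{5.10}
$$
We have proved the following.

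**Theorem 3.** *For two cubic Witten vertices, any external states of finite level, and every $\eta>0$,*
$$
\sum_{\ell>N}a(\ell)=\frac{\epsilon\,\kappa_T}{N}+O(N^{-2+\eta}),\qquad
\sum_{\ell>N}\frac{a^b(\ell)}{\ell+\Delta}=\frac{\epsilon'\kappa_b}{N}+O(N^{-2+\eta}), \tag{5.11}
$$
*where $\kappa_T$ and $\kappa_b$ are the midpoint insertions (5.8) in the four-string vertex.*

We close with four remarks.

**The quartic tachyon coupling.** Take four tachyons $c_1|0\rangle$ at zero momentum. The punctures are $y_a=i^a$, with $|h_a'(0)|=1$ and $\prod_{a<a'}|y_a-y_{a'}|=16$. For $X=b$ we thus have $\mathcal X_0=16/(y^4-1)$ up to a phase, and $|\kappa_b|=4/\pi$. The quartic coefficient of the effective tachyon potential is, in the normalization of [12, 13],
$$
c_4=-\frac92\sum_{\ell\ge2}\frac{a^b(\ell)}{a^b(0)\,(\ell-1)},\qquad |a^b(0)|=\Big(\frac{27}{16}\Big)^3 .
$$
Its value $c_4(N)$ at level $N$ therefore satisfies
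$$
|c_4-c_4(N)|=\frac{8192}{2187\,\pi\,N}+O(N^{-2+\eta}),\qquad \frac{8192}{2187\,\pi}\approx1.192 . \tag{5.12}
$$
This proves the exponent that Beccaria and Rampino [13] determined numerically, and gives its coefficient. Their values $c_4(28)\approx-1.70028$ and $c_4\approx-1.74220$ differ by $0.0419$. The leading term of (5.12) at $N=28$ is $0.0426$.

**The descent relation.** The contraction of the vertices (2.2) with $m=3$ and $m=1$ is admissible. Take $F$ to be the sector and $E$ the slit sphere. By Theorem 1, every matrix element converges to that of the two-string vertex, with weight one. The anomalous weights of [11] were obtained by truncating the oscillator number, which is not a truncation of the form (2.7). They cannot arise in a truncation by level.

**Condition (A3) cannot be omitted.** On one sphere take the tangent disks $h_E(w)=w-1$ and $h_F(w)=w+1$, with the external state $b_{-2}c_1|0\rangle$ at $z=3$. Conditions (A1) and (A2) hold. The gluing map is $z\mapsto(z+1-q)/(z+1)$, with multiplier $x=(1-\sqrt{1-q})/(1+\sqrt{1-q})$. The one-loop supertrace is $\prod_{j\ge1}(1-x^j)^{-24}$ times a factor of order $\sqrt{1-q}$. It is unbounded as $q\to1$, so $\sum a(\ell)$ diverges by Abel's theorem.

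**The role of $c=0$.** It is used through the fact that the contraction is a function on the finite-dimensional space $\mathcal P$. For $c\ne0$ there is an additional factor which depends on the whole of the maps $h_{E_j}$ and $h_{F_j}$, and Proposition 2 does not control it. Our theorems also do not cover the integration over loop momenta, or external states of infinite level, for which level expansions can diverge [19].
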